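\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathbf H}
\newcommand{\g}{\mathbf g}
\newcommand{\dth}{d_{\mathrm{Th}}}
\newcommand{\dH}{d_{\HH}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\I}{i}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Thurston geodesics that backtrack in no subsurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
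We prove that any two points of Teichm\"uller space are joined by a geodesic of the Thurston metric along which every subsurface, annuli included, has an active interval and a shadow that does not backtrack. The constants depend only on the topology of the surface. Lenzhen, Modami, Rafi and Tao obtained these properties for the non-annular subsurfaces that meet the maximally stretched lamination. For arbitrary geodesics, we extend their theorem to the annuli whose core curve that lamination crosses or spirals onto, and we show that it fails for isolated closed leaves.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of genus $g$ with $p$ punctures, where $3g-3+p\ge1$, and equip its Teichm\"uller space $\T(S)$ with the Thurston metric $\dth$. A point of $\T(S)$ has a \emph{shadow} in the curve graph $\CC(R)$ of each subsurface $R\subseteq S$. We write $d_R(X,Y)$ for the distance between the shadows of $X$ and $Y$. Along a Teichm\"uller geodesic, none of these shadows backtracks, and the shadow in $\CC(R)$ moves only during an \emph{active interval} in which $\partial R$ is short \cite{MM1,Raf}.

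Thurston geodesics are not unique, and they can backtrack arbitrarily far in a subsurface (see \cite[\S6]{Raf} and \cite[\S6]{LRT}). Lenzhen, Rafi and Tao \cite{LRT} showed that they do not backtrack in $\CC(S)$. Lenzhen, Modami, Rafi and Tao \cite[Theorem 1.1]{LMRT} then constructed active intervals and ruled out backtracking along a geodesic $\g$ under two hypotheses: $R$ is not an annulus, and $R$ meets the maximally stretched lamination $\lambda_\g$. They removed the second hypothesis when $\lambda_\g$ is nearly filling. Typically $\lambda_\g$ is a single curve, and in general these results say nothing about its complement.

We show that both hypotheses can be dropped, for every pair of endpoints, if the geodesic is well chosen. We write $X_t=\g(t)$, and $\ell_t(\partial R)$ for the length on $X_t$ of the longest component of $\partial R$.

\begin{theorem}\label{Thm:Main}
There are constants $\rho$ and $C$, depending only on $S$, with the following property. For any $X,Y\in\T(S)$ there is a Thurston geodesic $\g\colon[a,b]\to\T(S)$ from $X$ to $Y$ such that every subsurface $R\subseteq S$, annular or not, has a possibly empty closed interval $J_R\subseteq[a,b]$ for which:
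\begin{enumerate}
\item $\ell_t(\partial R)\le\rho$ for all $t\in J_R$;
\item $d_R(X_s,X_t)\le C$ whenever $s$ and $t$ lie in the same component of $[a,b]\smallsetminus J_R$;
\item $d_R(X_r,X_s)+d_R(X_s,X_t)\le d_R(X_r,X_t)+C$ for all $r\le s\le t$ in $[a,b]$.
\end{enumerate}
The geodesic $\g$ is a finite concatenation of stretch segments.
\end{theorem}

Shadows move by bounded jumps, so (3) implies that all shadows of $\g$ are reparametrized quasi-geodesics with uniform constants. By hyperbolicity of curve graphs and \cite[Theorem 6.1]{Raf}, they fellow travel the shadows of the Teichm\"uller geodesic from $X$ to $Y$, in all subsurfaces at once.

We also improve what is known about an arbitrary geodesic. Say that a lamination $\lambda$ \emph{engages} a non-annular subsurface $R$ if it meets the interior of $R$. Say that it engages an annulus if some leaf crosses the core curve or spirals onto it.

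\begin{theorem}\label{Thm:Every}
There are constants $\rho$ and $C$, depending only on $S$, such that for every Thurston geodesic $\g\colon[a,b]\to\T(S)$ and every subsurface $R$ engaged by $\lambda_\g$, there is an interval $J_R$ for which \textup{(1)--(3)} hold. For annuli, $\rho$ may be any positive number, with $C$ depending also on $\rho$.
\end{theorem}

The non-annular case is the theorem of \cite{LMRT}, and the annular case is new. The closest earlier result on annuli is due to Dumas, Lenzhen, Rafi and Tao \cite[Theorem 1.2]{DLRT}. For a geodesic with thick endpoints and a curve that crosses $\lambda_\g$ or is a leaf of it, they estimate the minimal length of the curve in terms of the total twisting about it. Example~\ref{Ex:Sharp} shows that twisting about an isolated closed leaf of $\lambda_\g$ can backtrack arbitrarily far. Thus Theorem~\ref{Thm:Every} does not extend to all of those curves.

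The proof of Theorem~\ref{Thm:Main} rests on the fact that, when a lamination $\lambda$ is stretched, shadows move directly away from the projection of $\lambda$ (Propositions~\ref{Prop:Cross} and~\ref{Prop:Away}). Run backwards, they move toward it. Hence they stay still if they start close to it. We therefore build $\g$ backwards from $Y$, stretching the maximally stretched lamination together with a multicurve $P$ whose projections are close to those of $Y$. The twisting about $P$ is kept bounded by switching the direction in which auxiliary leaves spiral. We continue until the maximally stretched lamination from $X$ grows, and then start again. There are boundedly many restarts, and once a subsurface is engaged, Theorem~\ref{Thm:Every} controls it.

This restarting scheme reverses the one in Thurston's construction of geodesics \cite[Theorem 8.5]{Thu}. It needs a backward form of his local step, which is Proposition~\ref{Prop:Step}. Pan and Wolf \cite{PW} prove related extendability results for harmonic stretch lines on closed surfaces. In the non-annular case we give a complete and shorter proof of Theorem~\ref{Thm:Every}, because we need Proposition~\ref{Prop:Away}. That proof borrows three ideas. Corridors and the trapping of a geodesic between translates of a leaf come from \cite{LRT}. Following a very short curve until it has length one comes from \cite{LMRT}.

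\subsection*{Notations}
A constant is \emph{universal} if it depends only on $S$. We write $O(1)$ for a quantity bounded in absolute value by a universal constant, and $O_L(1)$ if the bound may also depend on $L$. The Bers constant is $L_0$. A \emph{Bers curve} of $X$ is a curve of length at most $L_0$.

\section{Background}

\subsection{Subsurfaces and shadows}
Curves are simple, essential and non-peripheral, and they are realized as geodesics. Subsurfaces are connected and essential, and non-annular ones are realized with geodesic boundary. We ignore pairs of pants, whose arc graphs are finite. For non-annular $R$, let $\CC(R)$ be the arc and curve graph, where arcs may end on $\partial R$ or at punctures. For an annulus, it is the arc graph of the compactified annular cover \cite{MM2}. A multicurve \emph{cuts} $R$ if its subsurface projection to $\CC(R)$ is non-empty.

The shadow of $X\in\T(S)$ in a non-annular $R$ is the union of the projections of the Bers curves of $X$. In an annulus, it is the set of geodesics perpendicular to the core. Up to bounded error these are the projections of a short marking of $X$. We write $d_R(\cdot,\cdot)$ for the diameter of the union of two projections, and $d_\gamma$ when $R$ is an annulus with core $\gamma$. We use the following standard facts; see \cite{MM2,Bus} and, for (F4), \cite[\S7]{CRS}.
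\begin{itemize}
\item[(F1)] The distance $d_R$ between two curves that cut $R$, or between two vertices of $\CC(R)$, is bounded in terms of their intersection number.
\item[(F2)] If $\alpha$ cuts $R$ and $\ell_X(\alpha)\le L$, then $d_R(\alpha,X)=O_L(1)$.
\item[(F3)] A curve of length at least $\epsilon$ is crossed by a curve of length $O_\epsilon(1)$.
\item[(F4)] If $P$ is a pants decomposition by Bers curves of $X$ and $\delta\notin P$ is a curve, then
\[
\ell_X(\delta)\le O(1)\sum_{\gamma}\I(\delta,\gamma)\bigl(1+|\log\ell_X(\gamma)|+d_\gamma(\delta,X)\bigr),
\]
where the sum is over the curves of $P$ that cross $\delta$.
\end{itemize}

\subsection{Twisting}
We identify the circles at infinity of all the universal covers $\wt X\cong\HH$. Let $A$ be an oriented lift of a curve $\gamma$, running from $A^-$ to $A^+$. Let $\phi$ be the generator of its stabilizer that translates toward $A^+$. For an ideal point $\xi\ne A^\pm$, let $x_X(\xi)$ be the arc length coordinate of its orthogonal projection to $A$ in $\wt X$. For $\xi$ to the left of $A$ and $\eta$ to the right, set
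\[
\tw_X(\xi,\eta)=\frac{x_X(\eta)-x_X(\xi)}{\ell_X(\gamma)},
\]
as in \cite[\S3]{Min}. This is continuous in $X$. If $l$ is the geodesic joining $\xi$ and $\eta$, we also write $\tw_X(l)$.

If $\xi,\xi'$ are on the same side of $A$, the integer part of $(x_X(\xi)-x_X(\xi'))/\ell_X(\gamma)$ does not depend on $X$. Hence $\tw_Y(\xi,\eta)-\tw_X(\xi,\eta)$ changes by at most $2$ when the pair $(\xi,\eta)$ is changed. For any such pair, and any lift $\wt\beta$ of a curve $\beta$ that crosses $A$, we have
\begin{equation}\label{Eq:Twist}
d_\gamma(X,Y)=|\tw_Y(\xi,\eta)-\tw_X(\xi,\eta)|+O(1),\qquad d_\gamma(\beta,X)=|\tw_X(\wt\beta)|+O(1).
\end{equation}
If $\wt\beta$ crosses $A$ at angle $\vartheta$, its projection to $A$ has length $D$ with $\cosh(D/2)=1/\sin\vartheta$. The collar inequality $\sinh(\ell_X(\beta)/2)\sinh(\ell_X(\gamma)/2)\sin\vartheta\ge1$ of \cite[\S11.6]{Bea} gives $D\le\ell_X(\beta)+\ell_X(\gamma)$. Therefore
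\begin{equation}\label{Eq:Ratio}
d_\gamma(\beta,X)\le\frac{\ell_X(\beta)}{\ell_X(\gamma)}+O(1).
\end{equation}
By (F2) and \eqref{Eq:Twist}, shadows move by \emph{bounded jumps}: for every $R$, each $X$ has a neighborhood on which $d_R(X,\cdot)=O(1)$.

\subsection{Geodesic laminations}
We refer to \cite{CEG} for the structure of geodesic laminations. A lamination is a union of boundedly many minimal sublaminations and isolated leaves, so strictly increasing chains of laminations have universally bounded length. A compact transverse geodesic arc meets a lamination in a set of Hausdorff dimension zero \cite{BS}. A lamination is \emph{complete} if its complementary regions are ideal triangles. It is \emph{chain-recurrent} if it is a Hausdorff limit of multicurves, in which case it is compact.

A leaf spirals \emph{positively} onto $\gamma$ if it has a lift that lies to the left of $A$ and ends at $A^+$, or lies to the right of $A$ and ends at $A^-$. Exchanging $A^+$ and $A^-$ in this sentence defines \emph{negative} spiraling. Neither notion depends on the orientation of $A$.

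\begin{lemma}\label{Lem:TwoSides}
If a leaf of a chain-recurrent lamination $\lambda$ spirals onto $\gamma$, then some leaf spirals onto $\gamma$ from the other side with the same sign.
\end{lemma}

\begin{proof}
By symmetry, assume that a leaf joins a point $\xi$ on the left of $A$ to $A^+$. It is a limit of lifts $(\xi_n,\eta_n)$ of components of multicurves converging to $\lambda$. Here $\eta_n\ne A^+$, since distinct axes have no common endpoint. For large $n$ the point $\eta_n$ is on the right, since otherwise the lift would cross its $\phi$--translate. Translate by powers of $\phi$ so that $x_X(\eta_n)$ stays bounded. A subsequence converges to a leaf joining $A^-$ to a point on the right.
\end{proof}

\subsection{Thurston metric}
The distance $\dth(X,Y)$ is the logarithm of the least Lipschitz constant of a homeomorphism $X\to Y$ isotopic to the identity. It induces the usual topology, and the balls $\{W:\dth(W,Z)\le T\}$ are compact and form a neighborhood basis of $Z$ \cite{PT}.

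\begin{definition}
A pair $(X,Y)$ \emph{stretches $\lambda$ by $K\ge1$} if there is an equivariant $K$--Lipschitz map $f\colon\wt X\to\wt Y$ that sends each oriented leaf of $\wt\lambda$ to the leaf with the same endpoints, multiplying arc length by $K$. A path $(X_t)$ \emph{stretches $\lambda$} if $(X_s,X_t)$ stretches $\lambda$ by $e^{t-s}$ for all $s<t$.
\end{definition}

Stretching is preserved by concatenating paths and by passing to sublaminations. We use the following results of Thurston \cite[\S4 and Theorems 8.2, 8.4, 8.5]{Thu}; see also \cite[\S2]{DLRT}.
\begin{itemize}
\item[(T1)] For $X\ne Y$, the maximally stretched lamination $\Lambda(X,Y)$ is non-empty and chain-recurrent, and $(X,Y)$ stretches it by $e^{\dth(X,Y)}$.
\item[(T2)] The metric is geodesic. For a geodesic $\g\colon[a,b]\to\T(S)$, the lamination $\lambda_\g=\Lambda(X_a,X_b)$ lies in $\Lambda(X_s,X_t)$ for all $s<t$. In particular, $\g$ stretches $\lambda_\g$.
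\item[(T3)] If $Y_n\to Y\ne X$, then every Hausdorff accumulation point of $\Lambda(X,Y_n)$ is contained in $\Lambda(X,Y)$.
\item[(T4)] For each complete lamination $\lambda$ and each $Z$, there is a \emph{stretch line} $(Z_t)_{t\in\mathbf R}$ that has $Z_0=Z$ and stretches $\lambda$.
\end{itemize}

\section{Tools from hyperbolic geometry}

Throughout this section, $(X,Y)$ stretches a lamination $\lambda$ by $K$, via the map $f$. For unit speed rays $l,l'$ in $\HH$ with distinct endpoints, set
\[
\langle l,l'\rangle=\lim_{r\to\infty}\bigl(\dH(l(r),l'(r))-2r\bigr).
\]
This is the signed distance between the horocycles that are centered at the endpoints and pass through $l(0)$ and $l'(0)$. In the upper half-plane, if these horocycles have centers $\xi,\eta\in\mathbf R$ and Euclidean diameters $h_\xi,h_\eta$, it equals $\log\bigl((\xi-\eta)^2/(h_\xi h_\eta)\bigr)$.

\begin{lemma}\label{Lem:Rays}
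Let $l,l'$ be rays in leaves of $\wt\lambda$, and parametrize $fl,fl'$ by arc length. If the endpoints are distinct, then $\langle fl,fl'\rangle\le K\langle l,l'\rangle$. If $l,l'$ have the same endpoint and start on a common horocycle centered there, then so do $fl,fl'$.
\end{lemma}

\begin{proof}
Let $r\to\infty$ in the inequality $\dH\bigl((fl)(Kr),(fl')(Kr)\bigr)\le K\dH(l(r),l'(r))$.
\end{proof}

\begin{proposition}\label{Prop:Cross}
Suppose that a leaf $l$ of $\wt\lambda$ crosses a lift $A$ of a curve $\gamma$.
\begin{itemize}
\item[(a)] $|\tw_X(l)|+|\tw_Y(l)-\tw_X(l)|\le|\tw_Y(l)|+1$.
\item[(b)] If $|\tw_X(l)|\ge1$, then $\ell_Y(\gamma)\ge2K\log\cosh(\ell_X(\gamma)/2)$.
\item[(c)] If $\ell_X(\gamma)\le1=\ell_Y(\gamma)$, then $\cosh(\tw_Y(l)/2)\ge1/\ell_X(\gamma)$.
\end{itemize}
\end{proposition}

\begin{proof}
On either surface, write $\ell=\ell(\gamma)$ and $D=\ell\cdot\tw(l)$. Normalize so that $\phi(z)=e^\ell z$ and $l$ has endpoints $\xi=-e^{-D/2}$ and $\eta=e^{D/2}$. Any point of $l$ divides it into rays $l_\xi,l_\eta$. Their horocycles are tangent, so $h_\xi h_\eta=(\xi-\eta)^2$. It follows that
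\[
\langle\phi^nl_\xi,l_\eta\rangle=2\log F_n,\qquad\langle l_\xi,\phi l_\xi\rangle+\langle l_\eta,\phi l_\eta\rangle=4\log G,
\]
where
\[
F_n=\frac{\cosh((D-n\ell)/2)}{\cosh(D/2)},\qquad G=\frac{\sinh(\ell/2)}{\cosh(D/2)}.
\]
By Lemma~\ref{Lem:Rays}, $F_n(Y)\le F_n(X)^K$ for all $n\in\mathbf Z$, and $G(Y)\le G(X)^K$.

(a) We have $F_n\le1$ exactly when $n$ lies between $0$ and $2\tw(l)$. So every integer between $0$ and $2\tw_X(l)$ also lies between $0$ and $2\tw_Y(l)$. If $\tw_X(l)\ge\frac12$, this gives $\tw_Y(l)\ge\tw_X(l)-\frac12$, which implies (a). The case $\tw_X(l)\le-\frac12$ is symmetric. In the remaining case, (a) follows from the triangle inequality.

(b) Let $n=\pm1$ be the sign of $\tw_X(l)$. Since $|D|\ge\ell$ on $X$, we have $F_n(X)\le1/\cosh(\ell_X(\gamma)/2)$. Since $\log\cosh$ is $1$--Lipschitz, $F_n(Y)\ge e^{-\ell_Y(\gamma)/2}$. Now use $F_n(Y)\le F_n(X)^K$.

(c) Here $G(X)\le\ell_X(\gamma)\sinh(1/2)<1$, so $G(Y)\le G(X)\le\ell_X(\gamma)\sinh(1/2)$.
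\end{proof}

For spiraling leaves we use the increasing function $\psi(\ell)=\ell^{-1}\log(1-e^{-\ell})$.

\begin{proposition}\label{Prop:Spiral}
Suppose that $\gamma$ is a leaf of $\lambda$, and choose the origins of $A$ in $\wt X$ and $\wt Y$ to correspond under $f$. If $\xi\ne A^-$ is joined to $A^+$ by a leaf, then
\[
\frac{x_X(\xi)}{\ell_X(\gamma)}-\frac{x_Y(\xi)}{\ell_Y(\gamma)}\ \ge\ \psi(\ell_Y(\gamma))-\psi(\ell_X(\gamma))\ \ge\ 0.
\]
If $\xi\ne A^+$ is joined to $A^-$ by a leaf, the same holds with the left side negated.
\end{proposition}

\begin{proof}
On both surfaces, let $A$ be the upward imaginary axis with origin $i$, so that $|\xi|=e^{x(\xi)}$. The vertical lines over $\xi$ and $e^\ell\xi$ are leaves, where $\ell=\ell(\gamma)$. By Lemma~\ref{Lem:Rays}, $f$ sends their points of height $1$ to points of height $1$. The downward rays $l,l'$ from these points satisfy
\[
\langle l,l'\rangle=2\log\bigl((e^\ell-1)|\xi|\bigr)=2\ell\bigl(x(\xi)/\ell+\psi(\ell)+1\bigr).
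\]
Apply Lemma~\ref{Lem:Rays} and $\ell_Y(\gamma)=K\ell_X(\gamma)$. For the last statement, reverse the orientation of $A$.
\end{proof}

In particular, suppose that leaves spiral positively onto $\gamma$ from both sides, with lifts $(\xi,A^+)$ and $(\eta,A^-)$. Then
\begin{equation}\label{Eq:Drift}
\tw_Y(\xi,\eta)-\tw_X(\xi,\eta)\ge2\psi(\ell_Y(\gamma))-2\psi(\ell_X(\gamma))\ge0.
\end{equation}
For negative spiraling, the left side is negated.

The next lemma shows that lifts of a curve which are crossed by a leaf are pulled apart.

\begin{lemma}\label{Lem:Apart}
Suppose that a leaf $l$ of $\wt\lambda$ crosses distinct lifts $\alpha_0,\dots,\alpha_{m+1}$ of a curve $\alpha$ in this order, at points $p_0,\dots,p_{m+1}\in\wt X$. Then the distance from $\alpha_0$ to $\alpha_{m+1}$ in $\wt Y$ is at least
\[
K\bigl(\dH(p_1,p_m)-2\ell_X(\alpha)\bigr).
\]
\end{lemma}

\begin{proof}
Orient $l$ from $\alpha_0$ to $\alpha_{m+1}$, and call its initial endpoint $l^-$. Let $\phi$ generate the stabilizer of $\alpha_1$. Let $H$ be the half-plane bounded by $\alpha_0$ that misses $\alpha_1$. The half-planes $H$ and $\phi^{\pm1}H$ have disjoint boundaries and lie at the same positive distance from $\alpha_1$, so they are disjoint. The ideal boundary of $H$ contains $l^-$. It therefore lies in the arc from $\phi^{-1}l^-$ to $\phi l^-$ that contains $l^-$.

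Work in $\wt Y$, and let $\pr$ be the arc length coordinate of the orthogonal projection to $l$. The leaves $\phi^{\pm1}l$ are disjoint from $l$ and cross $\alpha_1$ in the same direction as $l$, so $\pr$ increases along them. Hence
\[
\pr(\phi^{\pm1}l^-)\le\pr\bigl(f(\phi^{\pm1}p_1)\bigr)\le\pr(f(p_1))+K\ell_X(\alpha).
\]
It follows that $\pr\le\pr(f(p_1))+K\ell_X(\alpha)$ at the endpoints of $\alpha_0$, and so on all of $\alpha_0$. In the same way, $\pr\ge\pr(f(p_m))-K\ell_X(\alpha)$ on $\alpha_{m+1}$. Since $\pr$ is $1$--Lipschitz, the lemma follows.
\end{proof}

\begin{definition}
Two multicurves or arcs $\beta$ and $\kappa$ are \emph{$N$--parallel across $\alpha$} if there are $N$ distinct lifts of $\alpha$ that all cross one lift of $\beta$ and one lift of $\kappa$. (A lift of a multicurve means a lift of a component.)
\end{definition}

\begin{corollary}\label{Cor:Transverse}
For every $L$ there are $N=N(L)$ and $I=I(L)$ with the following property. Suppose that multicurves $\kappa_n$ converge to $\lambda$, and that curves $\alpha,\beta$ satisfy $\ell_X(\alpha)\le L$, $\ell_Y(\beta)\le L$ and $\I(\alpha,\beta)>I$. Then, for all large $n$, $\beta$ and $\kappa_n$ are not $N$--parallel across $\alpha$.
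\end{corollary}

\begin{proof}
By the collar lemma, distinct lifts of $\alpha$ are at least $w=w(L)>0$ apart in $\wt X$. Choose $m$ with $(m-1)w\ge2L+1$, and let $N=m+4$.

Suppose that $\beta$ and $\kappa_n$ are $N$--parallel across $\alpha$ for infinitely many $n$. A geodesic that crosses two lifts of $\alpha$ crosses every lift separating them. So we may take the $N$ lifts to be consecutive along a lift $\wt\beta$. Up to deck transformations there are finitely many such strings, and we may assume that the string does not depend on $n$. A subsequence of the lifts of $\kappa_n$ converges to a leaf of $\wt\lambda$ crossing the middle $m+2$ lifts, which we call $\alpha_0,\dots,\alpha_{m+1}$.

By Lemma~\ref{Lem:Apart}, the distance from $\alpha_0$ to $\alpha_{m+1}$ in $\wt Y$ is at least $K$. Measured along $\wt\beta$, it is at most $(m+1)L$. Hence $\ell_Y(\alpha)\le KL\le(m+1)L^2$. The collar lemma on $Y$ now bounds $\I(\alpha,\beta)$ by a number $I(L)$.
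\end{proof}

\section{Corridors and parallel curves}

This section is purely topological, and $R$ is a non-annular subsurface.

Let $k,b$ be in minimal position on $R$. If they are arcs, a \emph{unicorn arc} is an embedded arc made of an initial segment of $k$ and an initial segment of $b$. If they are curves and $R$ is closed, a \emph{bicorn curve} is an embedded loop made of a subarc of $k$ and a subarc of $b$. In both cases the resulting vertex $z$ lies uniformly close to any geodesic from $k$ to $b$ in $\CC(R)$. For bicorn curves see \cite{PS}. For unicorn arcs see the proof of \cite[Theorem 1.1]{HPW}, which applies to any geodesic of the arc and curve graph. Thus
\begin{equation}\label{Eq:Surgery}
d_R(k,z)+d_R(z,b)\le d_R(k,b)+O(1).
\end{equation}

\begin{proposition}\label{Prop:Between}
Suppose that curves $\alpha,\beta$ and a multicurve $\kappa$ cut $R$, and that $\beta$ and $\kappa$ are not $N$--parallel across $\alpha$, where $N\ge2$. Then
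\[
d_R(\kappa,\alpha)+d_R(\alpha,\beta)\le d_R(\kappa,\beta)+O_N(1).
\]
\end{proposition}

\begin{proof}
Choose vertices $a,b,k$ in the projections of $\alpha,\beta,\kappa$. It suffices to prove the inequality for these, and we may assume that $a$ crosses both $b$ and $k$. Give the interior of $R$ a complete hyperbolic metric of finite area, and make $a,b,k$ geodesic. Crossings between their lifts are essential, so they also occur between the corresponding lifts of $\alpha,\beta,\kappa$. Hence $b$ and $k$ are not $N$--parallel across $a$.

If $R$ is not closed, we may assume that $k$ and $b$ are arcs. Indeed, if $k$ is a curve, join a cusp to $k$ by a simple path that misses $a$ and meets $k$ only at its end. Replace $k$ by the arc that follows this path, goes around $k$ and returns. This arc is essential and adjacent to $k$ in $\CC(R)$. All lifts of $a$ that cross a given lift of it cross one and the same lift of $k$, so the hypothesis persists. The same applies to $b$.

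\emph{Finding a corridor.} On $R$ cut along $a$, disjoint essential arcs ending on the copies of $a$ fall into at most $m_0$ parallel classes, where $m_0$ is universal. Let $M=(m_0+3)N+1$. If $\I(a,k)\le M$, we are done by (F1). Otherwise $k\ne b$, by the hypothesis. Choose an embedded subarc $\sigma\subset k$ that meets $a$ in exactly $M$ points, all interior to $\sigma$. If $k$ is an arc, choose $\sigma$ to start at a cusp. These $M$ points cut out of $a$ either $M-1$ or $M$ compact intervals, which we call \emph{rungs}.

They also cut $\sigma$ into $M-1$ arcs and two end pieces. Neighboring arcs in a parallel class cobound a rectangle. After discarding the rectangles that contain an end piece, we have at least $M-m_0-3$ rectangles, each having two rungs as opposite sides. Form the graph whose vertices are the rungs and whose edges are these rectangles. Its vertices have degree at most two. It has no cycle, since a cycle would produce a closed curve inside $\sigma$. So it is a union of at most $m_0+3$ paths, and one of them contains $N$ successive rungs $\tau_1,\dots,\tau_N$. The rectangles between them form the \emph{corridor}.

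Let $b'$ be a subarc of $b$, possibly all of $b$, whose interior misses $\sigma$. Follow $b'$ into the corridor from a crossing with $\tau_1$. It cannot cross $\sigma$, and it cannot turn back, because geodesics form no bigons. It cannot reach $\tau_N$, because $b$ and $k$ are not $N$--parallel across $a$. So it ends in the corridor. Therefore $b'$ crosses $\tau_1$ at most twice.

\emph{Surgery.} If $R$ is not closed, let $b'$ run from a cusp to the first point of $b\cap\sigma$, and complete it along $\sigma$ to a unicorn arc $z$. If $R$ is closed, let $b'$ join two consecutive points of $b\cap\sigma$, and complete it along $\sigma$ to a bicorn curve $z$. If $b\cap\sigma$ has too few points for this, let $z=b'=b$. In all cases \eqref{Eq:Surgery} holds, so it remains to show that $d_R(a,z)=O_N(1)$.

The rung $\tau_1$ and the subarc of $\sigma$ between its endpoints form a simple loop. It is not null-homotopic, again because geodesics form no bigons. If $R$ is closed, let $v$ be this loop. Otherwise, let $v$ be the simple arc that follows $\sigma$ from the cusp to the loop, goes around it and returns. This arc is essential. If it were not, a lift of $a$ would cross two lifts of $\sigma$ that issue from the same parabolic point, and would then cross one of its own parabolic translates.

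We have $\I(v,a)=O_N(1)$. Also, $v$ and $z$ are both carried by the graph $\sigma\cup\tau_1\cup b'$. This graph has boundedly many edges, and $v$ and $z$ each traverse every edge at most twice. Thus $\I(v,z)=O(1)$, and (F1) finishes the proof.
\end{proof}

\begin{lemma}\label{Lem:Boundary}
In the setting of Proposition~\ref{Prop:Between}, if $d_R(\alpha,\beta)\ge4$ and $d_R(\alpha,\kappa)\ge4$, then $\I(\alpha,\partial R)=O_N(1)$.
\end{lemma}

\begin{proof}
If $\I(\alpha,\partial R)$ is large in terms of $N$, then $\alpha\cap R$ contains $N$ isotopic arcs. These have lifts joining the same two boundary geodesics of the universal cover of $R$. By the distance assumptions, $\beta$ and $\kappa$ both cross these arcs essentially. So each has a lift that separates those two boundary geodesics, and this lift crosses all $N$ lifted arcs. This contradicts the hypothesis.
\end{proof}

\section{Active intervals}

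In this section we prove Theorem~\ref{Thm:Every}. Let $(X_t)_{t\in[a,b]}$ be a path that stretches a chain-recurrent lamination $\lambda$, and let $R$ be engaged by $\lambda$. By (T1) and (T2), this includes the setting of the theorem.

\subsection{Non-annular subsurfaces}
Let $R$ be non-annular, and fix multicurves $\kappa_n\to\lambda$. They cut $R$ for large $n$.

\begin{proposition}\label{Prop:Away}
For $s<t$ and all sufficiently large $n$,
\[
d_R(\kappa_n,X_s)+d_R(X_s,X_t)\le d_R(\kappa_n,X_t)+O(1).
\]
Consequently, property \textup{(3)} of Theorem~\ref{Thm:Main} holds for $R$.
\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta$ be Bers curves of $X_s$ and $X_t$ that cut $R$. If $\I(\alpha,\beta)\le I(L_0)$, then $d_R(X_s,X_t)=O(1)$ and the inequality is clear. Otherwise it follows from Corollary~\ref{Cor:Transverse} and Proposition~\ref{Prop:Between}. For $r<s<t$, adding two instances of it gives
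\[
d_R(X_r,X_s)+d_R(X_s,X_t)\le d_R(\kappa_n,X_t)-d_R(\kappa_n,X_r)+O(1)\le d_R(X_r,X_t)+O(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop:Short}
There are universal constants $B$ and $\rho$ such that, if $r<s<t$ and both $d_R(X_r,X_s)$ and $d_R(X_s,X_t)$ are at least $B$, then $\ell_s(\partial R)\le\rho$.
\end{proposition}

\begin{proof}
By (F2), there is a universal $C_0$ such that $d_R(W,W')\le C_0$ whenever $W=W'$, or some curve cutting $R$ has length at most $1$ on both $W$ and $W'$. Call $u\in(r,t)$ \emph{admissible} if $d_R(X_u,X_s)\le C_0$. Let $\beta$ be a Bers curve of $X_t$ that cuts $R$. For admissible $u$ and large $n$, Proposition~\ref{Prop:Away} and (F2) give
\begin{equation}\label{Eq:Far}
d_R(\kappa_n,X_u)\ge B-O(1),\qquad d_R(\beta,X_u)\ge B-O(1).
\end{equation}

\emph{Step 1. Let $L\ge L_0$, and let $B$ be large in terms of $L$. If $u$ is admissible and $\ell_u(\alpha)\le L$, then $\I(\alpha,\partial R)=O_L(1)$, with a bound independent of $B$.}

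We may assume that $\alpha$ cuts $R$. By (F2) and \eqref{Eq:Far}, both $d_R(\alpha,\kappa_n)$ and $d_R(\alpha,\beta)$ are at least $B-O_L(1)$. In particular $\I(\alpha,\beta)>I(L)$. Now apply Corollary~\ref{Cor:Transverse} to $(X_u,X_t)$, and then Lemma~\ref{Lem:Boundary}.

\emph{Step 2. There is a universal $\epsilon>0$ such that, if $B$ is large, every curve $\gamma$ crossing $\partial R$ has $\ell_s(\gamma)\ge\epsilon$.}

Suppose that $\ell_s(\gamma)<1$. Taking $B>C_0$, we have $\ell_r(\gamma)>1$ and $\ell_t(\gamma)>1$. So $\gamma$ is not a leaf of $\lambda$, since closed leaves get longer with time. By \eqref{Eq:Far}, $\gamma$ crosses $\kappa_n$ for all large $n$, so it is not disjoint from $\lambda$. Hence a leaf $l$ of $\wt\lambda$ crosses a lift $A$ of $\gamma$. Choose $u\in(s,t)$ with $\ell_u(\gamma)=1$. Then $u$ is admissible. By Proposition~\ref{Prop:Cross}(c), the projection of $l$ to $A$ in $\wt X_u$ has length $D$ with $\cosh(D/2)\ge1/\ell_s(\gamma)$.

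By (F3), $\gamma$ is crossed by a curve $\alpha$ with $\ell_u(\alpha)=O(1)$. Step 1, (F1) and (F2) give $d_\gamma(\partial R,X_u)=O(1)$. So every lift of $\partial R$ that crosses $A$ projects to an interval of universally bounded length in $A$.

If $\ell_s(\gamma)$ is below a universal $\epsilon$, then the projection of $l$ contains in its interior the projections of two lifts of $\partial R$ which cut out of $A$ a lift of an arc of $\gamma\cap R$. Comparing endpoints, we see that $l$ crosses both of these lifts. So does a lift of $\kappa_n$, for large $n$. Then the projections of $\kappa_n$ and $\gamma$ to $\CC(R)$ share a vertex, which contradicts \eqref{Eq:Far}.

\emph{Step 3.} Let $\gamma$ be a Bers curve of $X_s$ that crosses $\partial R$. By Steps 1 and 2, $\I(\gamma,\partial R)=O(1)$ and $\ell_s(\gamma)\ge\epsilon$. By (F3), $\gamma$ is crossed by a curve of universally bounded length on $X_s$. Enlarge $B$ once more and apply Step 1 to that curve. This gives $d_\gamma(\partial R,X_s)=O(1)$. Now (F4) bounds $\ell_s(\partial R)$.
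\end{proof}

\subsection{Annuli}

\begin{proposition}\label{Prop:Annuli}
Let $R$ be an annulus with core $\gamma$. Then property \textup{(3)} of Theorem~\ref{Thm:Main} holds for $R$. Moreover, for every $\rho>0$, the conclusion of Proposition~\ref{Prop:Short} holds with $B$ depending only on $S$ and $\rho$.
\end{proposition}

\begin{proof}
Suppose first that a leaf $l$ crosses $A$, and let $\theta(t)=\tw_{X_t}(l)$. For $r<s<t$, Proposition~\ref{Prop:Cross}(a) gives
\[
|\theta(s)-\theta(r)|+|\theta(t)-\theta(s)|\le|\theta(t)|-|\theta(r)|+2\le|\theta(t)-\theta(r)|+2.
\]
If instead a leaf spirals onto $\gamma$, then Lemma~\ref{Lem:TwoSides} and \eqref{Eq:Drift} give a pair $(\xi,\eta)$ for which $\tw_{X_t}(\xi,\eta)$ is monotone. In both cases (3) follows from \eqref{Eq:Twist}.

Now suppose that $d_\gamma(X_r,X_s)$ is large and $\ell_s(\gamma)>\rho$. We claim that $\ell_t(\gamma)\ge c\,e^{t-s}$ for some $c=c(\rho)>0$. In the spiraling case this holds because $\gamma$ is a leaf. In the crossing case, $|\theta(s)|\ge|\theta(s)-\theta(r)|-1\ge1$, so Proposition~\ref{Prop:Cross}(b) applies.

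By (F3), choose $\beta$ crossing $\gamma$ with $\ell_s(\beta)=O_\rho(1)$. Since $\ell_t(\beta)\le e^{t-s}\ell_s(\beta)$, inequality \eqref{Eq:Ratio} bounds both $d_\gamma(\beta,X_s)$ and $d_\gamma(\beta,X_t)$. Hence $d_\gamma(X_s,X_t)=O_\rho(1)$.
\end{proof}

\subsection{The active interval}

\begin{proof}[Proof of Theorem~\ref{Thm:Every}]
We have proved (3), say with constant $C_1$. Let $B$ and $\rho$ be given by Proposition~\ref{Prop:Short} or~\ref{Prop:Annuli}, and set
\[
c=\inf\{s:d_R(X_a,X_s)\ge B+C_1\},\qquad d=\sup\{s:d_R(X_s,X_b)\ge B+C_1\}.
\]
If either set is empty, the whole shadow is bounded and we let $J_R=\emptyset$. Otherwise, the shadow is within $B+C_1$ of that of $X_a$ before time $c$, and within $B+C_1$ of that of $X_b$ after time $d$. If $d\le c$, the whole shadow is again bounded, because the jump at $c$ is bounded, and we let $J_R=\emptyset$.

If $c<d$, let $J_R=[c,d]$. Then (2) holds. For $c<s<d$, property (3) gives $d_R(X_a,X_s)\ge B$ and $d_R(X_s,X_b)\ge B$, so $\ell_s(\partial R)\le\rho$. Property (1) follows by continuity.
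\end{proof}

\begin{example}\label{Ex:Sharp}
Let $\gamma$ be a curve. Let $\lambda_+$ and $\lambda_-$ be complete laminations that spiral onto $\gamma$ from both sides, positively and negatively respectively. Start at a point where $\gamma$ has length $\epsilon$. Stretch along $\lambda_+$ for time $\log2$, and then along $\lambda_-$ for time $\log2$. This path stretches $\gamma$, so it is a geodesic $\g$, and $\gamma$ is a leaf of $\lambda_\g$.

By \eqref{Eq:Drift}, the twisting about $\gamma$ first rises by at least $2\psi(2\epsilon)-2\psi(\epsilon)-2$, and then falls by at least $2\psi(4\epsilon)-2\psi(2\epsilon)-2$. Since $\psi(\ell)\sim\ell^{-1}\log\ell$ near $0$, both amounts tend to infinity as $\epsilon\to0$. Thus no uniform form of (3) holds for closed leaves of $\lambda_\g$. By Theorem~\ref{Thm:Every}, the leaf $\gamma$ is isolated when $\epsilon$ is small.
\end{example}

\section{A geodesic with no backtracking}

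\subsection{Holding shadows still}
A \emph{crown} is a hyperbolic annulus bounded on one side by a closed geodesic, and on the other by a finite cycle of successively asymptotic geodesics. The next lemma adapts the usual way of projecting a marking to a subsurface by repeated surgery (compare \cite[\S2]{MM2}).

\begin{lemma}\label{Lem:Pants}
Let $\Lambda$ be chain-recurrent and let $Z\in\T(S)$. There is a possibly empty multicurve $P$, each curve of which is disjoint from $\Lambda$ or is a component of $\Lambda$, such that:
\begin{itemize}
\item[(a)] every complementary region of $\Lambda\cup P$ adjacent to $P$ is a crown or a pair of pants;
\item[(b)] every subsurface $R$ not engaged by $\Lambda$ is an annulus about a curve of $P$, or is cut by a curve $\kappa\in P$ with $d_R(\kappa,Z)=O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The convex core of a complementary region of $\Lambda$ is empty, a closed geodesic, or a subsurface with geodesic boundary. In the last two cases the rest of the region consists of crowns. Begin with the multicurve $P$ formed by the one-dimensional cores and the boundaries of the two-dimensional ones. If one of these curves is a leaf of $\Lambda$, it is isolated on one side, so it is a component of $\Lambda$ by Lemma~\ref{Lem:TwoSides}. Every unengaged subsurface is an annulus about one of these curves or lies in a two-dimensional core.

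Suppose that some component $V$ of $S\smallsetminus P$ lies in a core and is not a pair of pants. Choose a Bers curve $\beta$ of $Z$ that cuts $V$, and a component $b$ of $\beta\cap V$. If $b$ is closed, let $\kappa=b$. Otherwise let $\kappa$ be a boundary component of a regular neighborhood of $b\cup\partial V$ that is essential and non-peripheral in $V$. Add $\kappa$ to $P$ and repeat. When the process stops, (a) holds.

Let $R$ be unengaged and not an annulus about a curve of $P$. Then some added curve cuts $R$. Let $\kappa$ be the first one, with $V,\beta,b$ as above, so that $R\subseteq V$. Then $b$ meets $R$ essentially, since otherwise $R$ could be isotoped off $\kappa$. Hence $\beta$ cuts $R$.

The geodesics $b$ and $\kappa$ do not cross. For non-annular $R$, this gives $d_R(\kappa,\beta)=O(1)$. For an annulus, let $\wt V$ be the lift of $V$ that contains a lift $A$ of the core. A lift of $b$ crossing $A$ extends to a lift of $\beta$ that meets $\wt V$ only in that lift of $b$, by convexity. The lifts of $\kappa$ that cross $A$ lie in $\wt V$, so they do not cross this lift of $\beta$. Again $d_R(\kappa,\beta)=O(1)$. Now (F2) gives (b).
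\end{proof}

For each function $\mathbf e\colon P\to\{+,-\}$, we extend $\Lambda\cup P$ to a complete lamination $\lambda_{\mathbf e}$ that spirals onto both sides of each $\gamma\in P$ with sign $\mathbf e(\gamma)$. In each crown adjacent to $P$, we use one of two fixed ideal triangulations, according to the sign of its closed boundary. In each pair of pants adjacent to $P$, we spin the three seams in the prescribed directions. In the remaining regions we use fixed ideal triangulations. For each $\gamma\in P$, fix a pair $(\xi,\eta)$ and set
\[
\theta_\gamma(W)=\tw_W(\xi,\eta)-\tw_Z(\xi,\eta).
\]
Changing the sign of one curve can change the leaves that spiral onto its neighbors. The next lemma shows that the resulting errors do not accumulate.

\begin{lemma}\label{Lem:Switch}
Let $(W_t)$ be a finite concatenation of stretch segments along laminations $\lambda_{\mathbf e}$, all with $\mathbf e(\gamma)=+$. Then $\theta_\gamma(W_s)\le\theta_\gamma(W_t)+4$ for $s<t$. If all have $\mathbf e(\gamma)=-$, the same holds for $-\theta_\gamma$.
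\end{lemma}

\begin{proof}
We treat the positive case. Transport the origin of $A$ by the stretch maps. For an ideal point $\zeta$, let $y_\zeta(t)=x_{W_t}(\zeta)/\ell_{W_t}(\gamma)$. We will find $\zeta$ to the left of $A$ such that $y_\zeta(t)\le y_\zeta(s)+1$ for all $s<t$. Symmetrically, there is $\zeta'$ on the right with $y_{\zeta'}(t)\ge y_{\zeta'}(s)-1$. The lemma follows, since passing from $(\zeta,\zeta')$ to $(\xi,\eta)$ costs at most $2$.

If the region to the left of $\gamma$ is a crown, one leaf $(\zeta,A^+)$ belongs to all the laminations used, and Proposition~\ref{Prop:Spiral} applies. If the region is a pair of pants, fix a lifted seam starting on $A$. If the seam ends at a cusp, the same argument works. Otherwise it ends on a boundary geodesic with endpoints $\zeta_1,\zeta_2$, and each lamination used contains $(\zeta_1,A^+)$ or $(\zeta_2,A^+)$. So on each segment, one of $y_{\zeta_1},y_{\zeta_2}$ is non-increasing. It therefore suffices to show that $y_{\zeta_1}-y_{\zeta_2}$, which has constant sign, has total variation at most $1$.

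Let $2p=\ell(\gamma)$, let $2q$ be the boundary length at the other end of the seam, and let $2r\ge0$ be the third boundary length. The length $v$ of the seam satisfies $\cosh v=(\cosh r+\cosh p\cosh q)/(\sinh p\sinh q)$ \cite[\S2.4]{Bus}. Also $|x(\zeta_1)-x(\zeta_2)|=2\log\coth(v/2)$. Hence
\begin{align*}
|y_{\zeta_1}-y_{\zeta_2}|&=\frac1{2p}\log\frac{\cosh r+\cosh(q+p)}{\cosh r+\cosh(q-p)}\\
&=\frac14\int_{-1}^1\Bigl(\tanh\frac{q+up+r}2+\tanh\frac{q+up-r}2\Bigr)\,du.
\end{align*}
The curves of $P$ are leaves throughout, so $(p,q,r)$ is $e^t$ times a fixed vector. For fixed $u$, each of the two terms in the integrand is then monotone in $t$, with total variation at most $1$. This gives the required bound.
\end{proof}

\begin{proposition}\label{Prop:Hold}
Let $\Lambda$ be chain-recurrent, $Z\in\T(S)$ and $T>0$. There is a finite concatenation of stretch segments $(W_t)_{t\in[-T,0]}$ that stretches $\Lambda$, ends at $W_0=Z$, and satisfies $d_R(W_t,Z)=O(1)$ for all $t$ and all subsurfaces $R$ not engaged by $\Lambda$.
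\end{proposition}

\begin{proof}
Take $P$, $\lambda_{\mathbf e}$ and $\theta_\gamma$ as above. The ball $\{W:\dth(W,Z)\le T\}$ is compact. So there is $\delta=T/m$, with $m\in\mathbf N$, such that $|\theta_\gamma(W)-\theta_\gamma(W')|\le1$ for all $\gamma\in P$ and all $W,W'$ in this ball with $\dth(W,W')\le\delta$.

We build the path backwards in $m$ steps. Given $W_{-j\delta}$, set $\mathbf e(\gamma)=+$ if $\theta_\gamma(W_{-j\delta})\ge0$, and $\mathbf e(\gamma)=-$ otherwise. On $[-(j+1)\delta,-j\delta]$, use the stretch segment along $\lambda_{\mathbf e}$ that ends at $W_{-j\delta}$. The resulting path stretches $\Lambda\cup P$ and stays in the ball.

Consider a maximal run of steps with $\mathbf e(\gamma)=+$, in the order of construction. Each step begins with $\theta_\gamma\ge0$, so $\theta_\gamma\ge-1$ throughout the run. The run begins either at $Z$ or one step after a negative value, so it begins with $\theta_\gamma\le1$. By Lemma~\ref{Lem:Switch}, $\theta_\gamma\le5$ throughout the run. Negative runs are symmetric. Thus $|\theta_\gamma(W_t)|\le5$ for all $t$, which settles the annuli about curves of $P$.

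Any other unengaged $R$ is cut by a curve $\kappa\in P$ with $d_R(\kappa,Z)=O(1)$. The path stretches $\kappa$. If $R$ is non-annular, apply Proposition~\ref{Prop:Away} with $\lambda=\kappa_n=\kappa$. If $R$ is an annulus, apply Proposition~\ref{Prop:Cross}(a) and \eqref{Eq:Twist}. In both cases,
\[
d_R(W_t,Z)\le d_R(\kappa,Z)+O(1)=O(1).\qedhere
\]
\end{proof}

\subsection{Moving backwards along a geodesic}

\begin{proposition}\label{Prop:Step}
Let $X\ne Z$ and $\Lambda=\Lambda(X,Z)$. There is $u_0>0$ such that, whenever $0<u<u_0$ and $(W,Z)$ stretches $\Lambda$ by $e^u$, we have $\dth(X,W)=\dth(X,Z)-u$.
\end{proposition}

\begin{proof}
The inequality $\ge$ is the triangle inequality. Suppose that it is strict for a sequence $(W_n,u_n)$ with $u_n\to0$. Then $W_n\to Z$. Let $f\colon\wt X\to\wt Z$ and $f_n\colon\wt W_n\to\wt Z$ be maps that stretch $\Lambda$. On $\wt\Lambda\subset\wt X$, define
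\[
h_n=(f_n|_{\wt\Lambda})^{-1}\circ f.
\]
This equivariant map multiplies arc length on leaves by $K_n=e^{\dth(X,Z)-u_n}$. We may assume that $\inf K_n>1$. We will show that $e^{\dth(X,W_n)}\le K_n$ for large $n$, which is a contradiction.

\emph{Step 1. Each $h_n$ is locally H\"older.}
Let $y,y'$ lie in a compact part of $\wt\Lambda\subset\wt W_n$, and suppose that $\epsilon=\dH(f_ny,f_ny')$ is small. The leaves through $f_ny$ and $f_ny'$ do not cross, so their endpoints are within a constant times $\epsilon$ of each other. The identification of the circles at infinity is quasisymmetric, and so H\"older with some exponent $\nu\in(0,1]$. Hence the leaf through $y'$ contains a point $y''$ within a constant times $\epsilon^\nu$ of $y$. Since $f_n$ expands that leaf,
\[
\dH(y'',y')\le\dH(f_ny'',f_ny')\le e^{u_n}\dH(y'',y)+\epsilon.
\]
So $\dH(y,y')$ is at most a constant times $\epsilon^\nu$. As $f_n|_{\wt\Lambda}$ is proper and $f$ is Lipschitz, the claim follows.

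\emph{Step 2. The maps $h_n$ narrow the spikes.}
A \emph{spike} is a pair of asymptotic sides of a complementary region of $\wt\Lambda$. There are finitely many up to deck transformations. For $x$ on or between these sides, let $w(x)$ be the length of the horocyclic arc through $x$ that joins them. By Lemma~\ref{Lem:Rays}, $h_n$ preserves the matching of the two sides by horocycles. So $w(h_nx)=c_nw(x)^{K_n}$ on both sides, for a constant $c_n$.

The $c_n$ are bounded. To see this, normalize the holonomies of the $W_n$ to converge to that of $Z$. On a given side, the points $y_n\in\wt W_n$ with $w(y_n)=1$ converge. Two fixed non-commuting hyperbolic elements move $y_n$, and hence $f_n(y_n)$, by a bounded amount. So $f_n(y_n)$ stays in a compact set, and so does $x_n=h_n^{-1}(y_n)$. Finally, $c_n=w(x_n)^{-K_n}$.

We can therefore choose $w_0\le1$ such that, for all $n$ and all spikes,
\begin{equation}\label{Eq:Narrow}
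w(x)\le w_0\quad\Longrightarrow\quad w(h_nx)\le w(x)/2.
\end{equation}
Call the set $\{w\le w_0\}$ the \emph{tip} of the spike, and $\{w\le w_0/2\}$ its \emph{deep part}. Decrease $w_0$ so that the tips of each complementary region in $\wt X$ lie in its closure and are at least $1$ apart. In the upper half-plane, a tip is $\{0\le\operatorname{Re}z\le1,\ \operatorname{Im}z\ge1/w_0\}$. A geodesic with both ends on its lower edge has height at most $(w_0^{-2}+1/4)^{1/2}<2/w_0$. This shows:
\begin{itemize}
\item[($*$)] A geodesic in a complementary region that meets the deep part of a spike cannot leave the tip in both directions.
\end{itemize}
By compactness, there is $\delta>0$ such that a point of a complementary region that is within $\delta$ of two different sides lies in the deep part of a spike formed by those sides. A \emph{gap} is a geodesic segment in the $\delta$--neighborhood of $\wt\Lambda\subset\wt X$ that meets $\wt\Lambda$ exactly in its endpoints.

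\emph{Step 3. Every gap $[x,x']$ satisfies $\dH(h_nx,h_nx')\le K_n\dH(x,x')$.}
The closed $\delta$--neighborhoods of the sides of the complementary region meet $[x,x']$ in intervals, and these cover it. Take a shortest chain of sides $l_0\ni x,\ l_1,\dots,l_j\ni x'$ whose successive intervals intersect. The gap visits, in order, the deep parts of the $j$ spikes $(l_{i-1},l_i)$. By ($*$), $j\le2$.

Suppose that $j=2$. By ($*$), $x$ and $x'$ lie in the tips at the two ends of $l_1$. Let $w=w(x)$ and $w'=w(x')$. Let $a\ge1$ be the distance between the points of $l_1$ matched with $x$ and $x'$ by horocycles. Take $l_1$ to be the imaginary axis, with $x=1/(w-i)$ and $x'=e^a(w'+i)$. Then $D=\dH(x,x')$ satisfies
\[
\cosh D=\cosh a+\tfrac12e^a(w^2+w'^2+w^2w'^2)-ww'.
\]
Suppose that $j=1$, and label the endpoints so that $w(x)\le w(x')$. By ($*$), $x$ lies in the tip. The same formula holds with $w=w(x)$, $w'=0$ and $a=\log(w(x')/w(x))\ge0$. In both cases, with $E=w^2+w'^2$,
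\[
\cosh a+\tfrac14e^aE\le\cosh D\le\cosh a+e^aE.
\]
The points $h_nx,h_nx'$ form a configuration of the same kind. In it, $a$ is replaced by $K_na$, and by \eqref{Eq:Narrow}, $E$ is replaced by a number at most $E/4$. So
\[
\cosh\dH(h_nx,h_nx')\le\cosh(K_na)+\tfrac14e^{K_na}E.
\]
On the other hand, $\sinh(K_nr)\ge e^{(K_n-1)a}\sinh r$ for $r\ge a$. Integrating from $a$ to $D$ gives
\[
\cosh(K_nD)\ge\cosh(K_na)+e^{(K_n-1)a}(\cosh D-\cosh a)\ge\cosh(K_na)+\tfrac14e^{K_na}E.
\]
This proves the claim.

\emph{Step 4. Conclusion.}
Let $\mu_n$ be a minimal sublamination of $\Lambda(X,W_n)$, and let $m\subset\wt X$ be a lift of one of its leaves. By (T3), for large $n$ the leaf $m$ lies in the $\delta$--neighborhood of $\wt\Lambda$.

We claim that $\mu_n$ meets $\Lambda$. If not, $m$ is at positive distance from $\wt\Lambda$, so by ($*$) it avoids the deep parts of all spikes. It then stays within $\delta$ of a single side and must equal that side, which is absurd. By minimality, either $m$ is a leaf of $\wt\Lambda$, or it crosses $\wt\Lambda$ in an unbounded set.

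In both cases $h_n$ is $K_n$--Lipschitz on $m\cap\wt\Lambda$. This is clear in the first case. In the second, let $x,x'\in m\cap\wt\Lambda$. Consider the function $y\mapsto\dH(h_nx,h_ny)$ on $[x,x']\cap\wt\Lambda$, and extend it affinely over the gaps. The extension is continuous. The set $[x,x']\cap\wt\Lambda$ has Hausdorff dimension zero, so by Step 1 its image has measure zero. By Step 3, the images of the gaps have total length at most $K_n\dH(x,x')$. Since the image of $[x,x']$ contains $[0,\dH(h_nx,h_nx')]$, the Lipschitz bound follows.

By (T1), some equivariant map $\wt X\to\wt W_n$ multiplies distances along $m$ by $e^{\dth(X,W_n)}$. On $\wt\Lambda$ it is at bounded distance from $h_n$, because $\Lambda$ is compact. Taking $x,x'\in m\cap\wt\Lambda$ arbitrarily far apart, we obtain $e^{\dth(X,W_n)}\le K_n$.
\end{proof}

\subsection{Construction of the geodesic}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
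Set $Z_0=Y$. Suppose that $Z_i\ne X$ has been defined, and let $\Lambda_i=\Lambda(X,Z_i)$ and $T_i=\dth(X,Z_i)$. Let $(W_t)$ be the path that Proposition~\ref{Prop:Hold} provides for $\Lambda_i$, $Z_i$ and $T_i$. Let $t_i$ be the largest $t\in[0,T_i]$ such that
\[
\dth(X,W_{-t})=T_i-t.
\]
Set $Z_{i+1}=W_{-t_i}$, and let $\g_i$ be the part of the path from $Z_{i+1}$ to $Z_i$.

The point $Z_{i+1}$ lies on a geodesic from $X$ to $Z_i$. If $Z_{i+1}\ne X$, then $\Lambda_i\subseteq\Lambda_{i+1}$ by (T2). This inclusion is strict. Otherwise, Proposition~\ref{Prop:Step} applied to $X$ and $Z_{i+1}$ would contradict the maximality of $t_i$. Hence $Z_m=X$ for some $m=O(1)$.

Let $\g$ be the concatenation of $\g_{m-1},\dots,\g_0$. It satisfies $\dth(X_s,X_t)\le t-s$ for $s<t$, and its duration is $\sum t_i=\dth(X,Y)$. So it is a geodesic from $X$ to $Y$, and it consists of finitely many stretch segments.

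Let $R$ be any subsurface. Let $i$ be the least index such that $\Lambda_i$ engages $R$, or let $i=m$ if there is none. By Proposition~\ref{Prop:Hold}, each of $\g_{i-1},\dots,\g_0$ has a bounded shadow in $\CC(R)$. So the part of $\g$ from $Z_i$ to $Y$ has a shadow of diameter $O(1)$. If $i=m$, take $J_R=\emptyset$. Otherwise, the part of $\g$ from $X$ to $Z_i$ is a geodesic whose maximally stretched lamination $\Lambda_i$ engages $R$. Theorem~\ref{Thm:Every} gives an interval $J_R$ satisfying (1)--(3) on that part. Appending a path with bounded shadow preserves (1)--(3), after increasing $C$ by a universal amount.
\end{proof}

\end{document}
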